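# All Onsager matrices of two-terminal Langevin heat engines: An exactly solvable engine that is stable at every load

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second law allows an engine with asymmetric Onsager coefficients to deliver finite power at the Carnot efficiency. Trade-off relations exclude this limit for Langevin dynamics, but they do not say which of the remaining Onsager matrices occur. In the solvable engine of Lee *et al.* [Phys. Rev. E **101**, 052132 (2020)], instability removes a large part of them. Here we give a necessary and sufficient condition for a matrix to be the Onsager matrix of a two-terminal Langevin engine with prescribed reservoir couplings, allowing any number of particles, any confining potential, and any magnetic field. Sufficiency rests on a new exactly solvable engine, a single charged particle in three dimensions, which is stable at every load and temperature difference. It realizes every matrix with a positive definite symmetric part, so stability excludes no efficiency below the second-law bound. We obtain the exact attainable region of power, efficiency, and asymmetry, and we derive in closed form the stability boundary that Lee *et al.* found numerically.

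## I. INTRODUCTION

Which Onsager matrices can a heat engine actually have? In the linear response regime, the work current $J_1$ and the heat current $J_2$ depend on the load $X_1$ and the thermal force $X_2$ through

$$J_1=L_{11}X_1+L_{12}X_2,\qquad J_2=L_{21}X_1+L_{22}X_2 .\tag{1}$$

We take $L_{11},L_{22}>0$ throughout, and write $L_\pm=(L_{12}\pm L_{21})/2$ and $s=L_{12}/L_{21}$. A magnetic field permits $L_-\neq0$, and the second law requires only

$$\mathcal L\equiv4\,(L_{11}L_{22}-L_+^2)\ge0 .\tag{2}$$

Benenti, Saito, and Casati (BSC) [1] observed that a matrix with $\mathcal L=0$ and $|s|>1$ describes a "dream engine", which has finite power $\mathcal P$ at the Carnot efficiency $\eta_{\rm C}$.

This possibility has since been ruled out for broad classes of dynamics. Brandner, Saito, and Seifert [2] proved a constraint stronger than Eq. (2) for periodically driven engines. A constraint of the same form had been found numerically for conductors with probe terminals [3]. Shiraishi, Saito, and Tasaki [4] and Dechant and Sasa [5] bounded heat currents by the entropy production (EP) rate, also in a magnetic field. These results lead to

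$$\mathcal P\le\Theta\,\eta\,(\eta_{\rm C}-\eta),\tag{3}$$

where $\eta$ is the efficiency and $\Theta$ depends on the system. They are necessary conditions, and they do not provide an autonomous engine with a given asymmetric matrix.

Such engines have been hard to find. Coherent two-terminal conductors have $s=1$ [6], as do the interacting models of Ref. [7]. Asymmetry is usually obtained with additional terminals [8–12]. Lee, Park, Chun, Um, and Park [13] constructed a solvable engine with only two terminals and $s\ne1$. They showed that it meets the dream-engine condition only at unstable parameters. Their numerical study also left a wide unstable gap below the BSC efficiency curve, and they identified the steady-state constraint as the origin of the power-efficiency bound. Whether other stable engines can enter that gap remained open.

In this paper we answer the opening question for two-terminal Langevin engines. Let $\kappa_h$ and $\kappa_c$ be the conductances of the hot and cold contacts, defined in Eq. (9), and let $\kappa$ be their series combination. Our main result is the following.

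> *For any $\kappa_h,\kappa_c>0$, a matrix $\mathsf L$ with $L_{11},L_{22}>0$ is the Onsager matrix of a two-terminal Langevin engine with these contacts if and only if $L_{22}<\kappa$ and either*
> $$L_{11}>\frac{L_+^2}{L_{22}}+\frac{L_-^2}{\kappa-L_{22}}\tag{4}$$
> *or $L_-=\det\mathsf L=0$. Stable harmonic engines realize all these matrices, and one particle suffices when $\kappa_h=\kappa_c$.*

In particular, a matrix with $\mathcal L>0$ is realized exactly when

$$\kappa>\kappa_*\equiv L_{22}\left(1+\frac{4L_-^2}{\mathcal L}\right).\tag{5}$$

The non-strict form of Eq. (5) is the autonomous counterpart of Eq. (62) of Ref. [2], and our proof of necessity adapts the Cauchy–Schwarz argument of Refs. [4,5]. What is new is the converse, together with the determination of the boundary cases. They show that no further universal constraint exists in this class, whether from stability or from any other source.

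## II. MODEL

We first specify the class of engines. In mass-weighted coordinates and with $k_{\rm B}=1$, finitely many degrees of freedom obey

$$\dot r_i=v_i,\qquad \dot v_i=-\partial_iU+\sum_jB_{ij}v_j+X_1f_i-\gamma_iv_i+\xi_i .\tag{6}$$

Here $U(\mathbf r)$ is a confining potential, the antisymmetric matrix $B_{ij}(\mathbf r)$ represents Lorentz forces, and $\mathbf f(\mathbf r)$ is the load. Each coordinate with $\gamma_i>0$ is attached to exactly one of two reservoirs $a=h,c$. The Gaussian noises satisfy $\langle\xi_i(t)\xi_j(t')\rangle=2\gamma_iT_i\delta_{ij}\delta(t-t')$, where $T_i$ is $T_h$ or $T_c$. Coordinates with $\gamma_i=0$ are allowed. The engine of Ref. [13] belongs to this class for every direction of its field.

The steady-state heat currents out of the reservoirs and the output power are [14]

$$q_a=\sum_{i\in a}\gamma_i\left(T_a-\langle v_i^2\rangle\right),\qquad \mathcal P=-X_1\langle\mathbf f\cdot\mathbf v\rangle=q_h+q_c .\tag{7}$$

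With

$$X_2=\frac1{T_c}-\frac1{T_h},\qquad J_1=\frac{\langle\mathbf f\cdot\mathbf v\rangle}{T_c},\qquad J_2=q_h,\tag{8}$$

the EP rate is $\sigma=J_1X_1+J_2X_2$, and $\eta=\mathcal P/q_h$. At the reference temperature $T=T_c$ we define

$$\kappa_a=T^2\sum_{i\in a}\gamma_i,\qquad \frac1\kappa=\frac1{\kappa_h}+\frac1{\kappa_c}.\tag{9}$$

Onsager coefficients are given below in units with $T=1$.

We make the usual assumption of linear response theory: the stationary density has a smooth first-order expansion about the Gibbs state, and boundary terms vanish in integrations by parts. This holds automatically for a stable harmonic engine, whose stationary state is Gaussian.

Next we introduce the solvable engine. A particle moves in three dimensions, with $z$ attached to the hot reservoir, $y$ to the cold one, and $x$ to neither. The two damping rates are equal and fix the unit of time, so that $\kappa=1/2$. This is the arrangement of Ref. [13], but we choose the trap and the load differently. The principal axes of the trap are

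$$x,\qquad u=\frac{z+y}{\sqrt2},\qquad w=\frac{z-y}{\sqrt2},$$

and both the magnetic field and the load point along $w$:

$$\begin{aligned}\ddot x&=-k_xx+B\dot u,\\ \ddot u&=-k_uu-B\dot x-\dot u+\xi_u,\\ \ddot w&=-k_ww-\dot w+X_1(\alpha x+\beta u)+\xi_w .\end{aligned}\tag{10}$$

The noises $\xi_u$ and $\xi_w$ each have strength $2\bar T=T_h+T_c$, and their cross-correlation has strength $\Delta T=T_h-T_c$. Related planar gyrators, magnetic gyrators, shear loads, and one-way couplings were studied in Refs. [15–19].

The load acts on $w$ but does not depend on $w$, so the drift matrix is block triangular. Its characteristic polynomial is

$$(\omega^2+\omega+k_w)\left[\omega^4+\omega^3+(k_x+k_u+B^2)\omega^2+k_x\omega+k_xk_u\right].\tag{11}$$

For positive stiffnesses, the Routh–Hurwitz condition for the quartic reduces to $k_xB^2>0$. Thus for $B\neq0$ the engine has a unique, exponentially attracting steady state at every load and every pair of temperatures.

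## III. ONSAGER COEFFICIENTS

We begin with the necessity of our condition. Let $H=\mathbf v^2/2+U$, and let $\langle\cdots\rangle_0$ denote the average with the Gibbs density $\rho_0\propto e^{-H}$. Let $\mathcal F$ be the derivative along the flow generated by the potential and Lorentz forces. This flow preserves volume and energy, so $\mathcal F$ is antisymmetric with respect to $\rho_0$ and $\mathcal FH=0$. For each reservoir we define

$$\mathcal S_a=\sum_{i\in a}\gamma_i(\partial_{v_i}^2-v_i\partial_{v_i}),\qquad \mathcal D_a(\phi,\psi)=-\langle\phi\,\mathcal S_a\psi\rangle_0=\sum_{i\in a}\gamma_i\langle\partial_{v_i}\phi\,\partial_{v_i}\psi\rangle_0 .\tag{12}$$

We abbreviate $\mathcal D_a(\phi)=\mathcal D_a(\phi,\phi)$ and note that $\mathcal D_a(H)=\kappa_a$.

Write the stationary density as $\rho_0(1+\phi)$. To first order in the forces, the Fokker–Planck equation reads

$$\mathcal F\phi-\mathcal S_c\phi-\mathcal S_h(\phi-X_2H)=X_1\,\mathbf f\cdot\mathbf v ,\tag{13}$$

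and the currents are $J_1=\langle\phi\,\mathbf f\cdot\mathbf v\rangle_0$ and $J_2=\mathcal D_h(H,X_2H-\phi)$. Multiplying Eq. (13) by $H$ or by $\phi$ and averaging gives, respectively,

$$J_2=\mathcal D_c(H,\phi),\qquad \sigma=\mathcal D_c(\phi)+\mathcal D_h(\phi-X_2H).\tag{14}$$

Set $\theta_c=J_2/\kappa_c$ and $\theta_h=X_2-J_2/\kappa_h$. The two expressions for $J_2$ say that $\mathcal D_a(H,\phi-\theta_aH)=0$ for both reservoirs. Therefore

$$\sigma-\frac{J_2^2}{\kappa}=\mathcal D_c(\phi-\theta_cH)+\mathcal D_h(\phi-\theta_hH)\ge0 .\tag{15}$$

Equality in Eq. (15) forces $J_2=0$. To see this, multiply Eq. (13) by $K_c=\sum_{i\in c}v_i^2/2$ and average. Since $\mathcal D_c(K_c,\phi)=J_2$ and $\mathcal D_h(K_c,\cdot)=0$, we get

$$J_2=\langle\phi\,\mathcal FK_c\rangle_0=\sum_{i\in c}\Big\langle\phi\,v_i\Big(-\partial_iU+\sum_{j\ne i}B_{ij}v_j\Big)\Big\rangle_0 .\tag{16}$$

At equality, $\partial_{v_i}\phi=\theta_cv_i$ for all $i\in c$, so $\phi$ is even in each of these velocities. The $i$th term of Eq. (16) is then the average of a function odd in $v_i$, and it vanishes.

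Taking $X_1=0$ now gives $L_{22}>L_{22}^2/\kappa$, so that $\lambda\equiv L_{22}/\kappa<1$. For general forces, completing the square gives

$$\sigma-\frac{J_2^2}{\kappa}=\left(L_{11}-\frac{L_+^2}{L_{22}}-\frac{L_-^2}{\kappa-L_{22}}\right)X_1^2+\frac{1-\lambda}{L_{22}}\left(J_2+\frac{L_-X_1}{1-\lambda}\right)^2 .\tag{17}$$

Choose $X_1\ne0$, and choose $X_2$ so that the last square vanishes. By Eq. (15), the coefficient of $X_1^2$ is nonnegative. If it is zero, then $J_2=0$, which implies $L_-=0$ and hence $\det\mathsf L=0$. This proves necessity.

We now solve the engine of Eq. (10), without assuming that the forces are small. The pair $(x,u)$ evolves on its own and is in equilibrium at temperature $\bar T$. For $\chi=x,u$, define

$$a_\chi=\langle\chi w\rangle,\qquad j_\chi=\langle\chi\dot w\rangle=-\langle\dot\chi w\rangle,\qquad c_\chi=\langle\dot\chi\dot w\rangle .$$

With $d=k_x-k_w$, stationarity of $\langle\chi\dot w\rangle$, $\langle\dot\chi w\rangle$, and $\langle\dot\chi\dot w\rangle$ gives

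$$\begin{aligned}&c_x-k_wa_x-j_x=-\alpha\bar TX_1/k_x, &&c_u-k_wa_u-j_u=-\beta\bar TX_1/k_u,\\ &c_x-k_xa_x-Bj_u=0, &&c_u-k_ua_u+Bj_x+j_u=0,\\ &d\,j_x+c_x-Bc_u=0, &&(k_u-k_w)j_u+Bc_x+2c_u=\Delta T .\end{aligned}\tag{18}$$

It is convenient to introduce

$$\begin{aligned}&N=k_x+d^2,\qquad e=k_xB^2/N,\qquad C=2+e,\\ &A=k_u+k_w+k_w^2B^2/N,\qquad \delta=k_u-k_w-k_wdB^2/N,\\ &G=AC+\delta^2,\qquad \zeta=\delta k_w+Ad,\qquad \mu=\alpha Bd/N,\qquad \nu=\alpha Bk_w/N .\end{aligned}\tag{19}$$

The left column of Eq. (18) yields $Nj_x=\alpha\bar TX_1+k_wBj_u+dBc_u$ and $c_x=Bc_u-d\,j_x$. After $a_u$ is eliminated, the right column becomes

$$Aj_u-\delta c_u=(\beta-\nu)\bar TX_1,\qquad \delta j_u+Cc_u=\Delta T+\mu\bar TX_1 .\tag{20}$$

The currents follow from

$$\langle\mathbf f\cdot\mathbf v\rangle=\alpha j_x+\beta j_u=\frac{\alpha^2\bar TX_1}{N}+(\beta+\nu)j_u+\mu c_u,\qquad \frac{q_h-q_c}{2}=\frac{\Delta T}{2}-c_u ,$$

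where we used $v_z^2-v_y^2=2\dot u\dot w$. Solving Eq. (20), we obtain the exact relations

$$\langle\mathbf f\cdot\mathbf v\rangle=L_{11}\bar TX_1+L_{12}\Delta T,\qquad q_h-\frac{\mathcal P}{2}=L_{21}\bar TX_1+L_{22}\Delta T,\tag{21}$$

with

$$\begin{aligned}&L_{22}=\frac12-\frac AG,\qquad L_+=\frac{\beta\delta}{G},\qquad L_-=\frac{\delta\nu+A\mu}{G}=\frac{\alpha B\zeta}{NG},\\ &L_{11}=\frac{\alpha^2}{N}+\frac{C(\beta^2-\nu^2)+2\delta\mu\nu+A\mu^2}{G}=\frac{C\beta^2}{G}+\frac{GL_-^2}{A}+\frac{\alpha^2(k_u+k_w)}{NA}.\end{aligned}\tag{22}$$

Since $\mathcal P$ is of second order in the forces, these are the Onsager coefficients. Reversing $B$ reverses $L_-$ and leaves the other coefficients unchanged, as the Onsager–Casimir relation requires.

It remains to realize a prescribed matrix that satisfies $L_{22}<\kappa$ and Eq. (4). We choose the damping rate $2\kappa/T^2$ and use it as the unit, so that $\kappa=1/2$. Equation (19) implies the identities

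$$A-\delta=Ck_w,\qquad \zeta=Ak_x-Ck_w^2 ,$$

which allow us to treat $A$, $e$, and $\zeta$ as the free parameters. Put $e_0=2\lambda/(1-\lambda)$. For any $A>e_0$, $0<e\le e_0$, and $\zeta>0$, define successively

$$\begin{aligned}&\delta=\sqrt{A(e_0-e)},\qquad k_w=\frac{A-\delta}{2+e},\qquad k_x=\frac{\zeta+(2+e)k_w^2}{A},\\ &B=\sqrt{eN/k_x},\qquad k_u=A-k_w-\frac{ek_w^2}{k_x}.\end{aligned}\tag{23}$$

These values reproduce Eq. (19), and all three stiffnesses are positive. Indeed, $\delta<A$ gives $k_w>0$, and hence $k_x>0$. Moreover, $k_w^2/k_x<A/C$ gives $k_u+k_w>2A/C\ge2k_w$. We also have $G=A(2+e_0)=2A/(1-\lambda)$, so $L_{22}=\lambda/2$ has the prescribed value.

For $e<e_0$, the choices $\beta=GL_+/\delta$ and $\alpha=NGL_-/(B\zeta)$ produce the prescribed $L_\pm$. We insert them into Eq. (22) and use $k_x(k_u+k_w)=\zeta+2k_w^2$ and $G/A=1/(\kappa-L_{22})$. The result is

$$L_{11}=\frac{1+e/2}{1-e/e_0}\,\frac{L_+^2}{L_{22}}+\left[1+\frac{G(\zeta+2k_w^2)}{e\,\zeta^2}\right]\frac{L_-^2}{\kappa-L_{22}} .\tag{24}$$

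The first prefactor takes every value in $(1,\infty)$ as $e$ runs through $(0,e_0)$. At fixed $e$ and $A$, the second does the same as $\zeta$ runs through $(0,\infty)$. We can therefore make both equal to the ratio of the two sides of Eq. (4), which gives the prescribed $L_{11}$. If $L_+=L_-=0$, we instead take $e=e_0$, $\alpha=0$, and $\beta^2=GL_{11}/C$.

Thus every matrix in the region of Eq. (4) is realized exactly, at finite parameter values. Appendix A realizes the tightly coupled matrices with $L_-=\det\mathsf L=0$, and Appendix B treats unequal contacts. Together they complete the proof of the main result.

## IV. EFFICIENCY, POWER, AND EP RATE

Let $\mathcal Y=\mathcal L/L_{21}^2$. Optimization over the load gives the maximum efficiency $\eta^*$ and the efficiency at maximum power $\eta_{\rm MP}$ [1,13]:

$$\frac{\eta^*}{\eta_{\rm C}}=\frac14\left[\sqrt{\mathcal Y+(s+1)^2}-\sqrt{\mathcal Y+(s-1)^2}\right]^2,\qquad \frac{\eta_{\rm MP}}{\eta_{\rm C}}=\frac{s^2}{1+s^2+\mathcal Y}.\tag{25}$$

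Multiplying $\mathsf L$ by a small positive number reduces $\kappa_*$ without changing $s$ or $\mathcal Y$. At any fixed $\kappa$, the engine of Eq. (10) therefore realizes every $s$ with every $\mathcal Y>0$. Its maximum efficiency takes every positive value below the BSC curve $\min(1,s^2)\,\eta_{\rm C}$. Its efficiency at maximum power takes every positive value below $s^2\eta_{\rm C}/(1+s^2)$.

For this engine the conclusion extends beyond linear response. Let $\bar\eta$ be the ratio $\eta/\eta_{\rm C}$ that linear theory assigns to the forces $(X_1,\Delta T/\bar T)$. Equation (21) says that $\mathcal P/(q_h-\mathcal P/2)=\bar\eta\,\Delta T/\bar T$ exactly. Hence

$$\eta=\frac{\bar\eta\,\eta_{\rm C}}{1-(1-\bar\eta)\,\eta_{\rm C}/2}.\tag{26}$$

The power is also exactly quadratic in $X_1$, with its maximum at $\bar\eta=s^2/(1+s^2+\mathcal Y)$. So at any temperature ratio, a stable two-terminal engine can be arbitrarily close to $\eta_{\rm C}$ at the load that maximizes its power.

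The cost of high efficiency is set by $\kappa$. By Eq. (15), every engine that draws heat has $\sigma>J_2^2/\kappa$ in linear response. To find the exact power limit at given $s\neq0$, define

$$\bar P=\frac{\mathcal P}{\kappa X_2^2},\qquad \bar J=\frac{J_2}{\kappa X_2},\qquad \tau=2\lambda-1,\qquad g=-\frac{L_{21}X_1}{\kappa X_2}=\frac{1+\tau}{2}-\bar J .$$

Since $\bar P=sg-L_{11}X_1^2/(\kappa X_2^2)$, Eq. (4) is equivalent to

$$\bar P<\bar P_\tau\equiv sg-\frac{1+s^2-2s\tau}{1-\tau^2}\,g^2 .\tag{27}$$

Using $\bar J(1-\bar J)=(1-\tau^2)/4+\tau g-g^2$, we find

$$\begin{aligned}\bar J(1-\bar J)-\bar P_\tau&=(1-\tau^2)\left[\frac12-\frac{(s-\tau)g}{1-\tau^2}\right]^2,\\ s^2\bar J(1-\bar J)-\bar P_\tau&=(1-\tau^2)\left[\frac s2-\frac{(1-s\tau)g}{1-\tau^2}\right]^2 .\end{aligned}\tag{28}$$

The first bracket vanishes at $\bar J=(1+\tau)(s-1)/[2(s-\tau)]$, and the second at $\bar J=(1+\tau)(1-s)/[2(1-s\tau)]$. As $\tau$ runs through $(-1,1)$, the first value covers $(0,1)$ if $|s|>1$, and the second does so if $|s|<1$. For $s=\pm1$, we have $\bar P_\tau\to\bar J(1-\bar J)$ as $\tau\to\pm1$. Thus, for $0<\bar J<1$,

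$$\sup_\tau\bar P_\tau=\min(1,s^2)\,\bar J(1-\bar J).$$

The tightly coupled matrices add nothing, because they give $\bar P=\bar J(1-\bar J/\lambda)<\bar J(1-\bar J)$. Any positive $\bar P$ below the supremum satisfies Eq. (27) for some $\tau$, and so defines a realizable matrix.

We now use $\bar P/\bar J=\eta/\eta_{\rm C}$ and restore $T$. In linear response, an engine with conductance $\kappa$ and symmetry factor $s$ can deliver power $\mathcal P>0$ at efficiency $\eta$ *if and only if*

$$\mathcal P<\frac{\kappa}{T}\,\eta\left[\eta_{\rm C}-\frac{\eta}{\min(1,s^2)}\right].\tag{29}$$

The right-hand side has the form of the upper bound in Eq. (64) of Ref. [2]. Equation (29) shows that autonomous engines fill the whole region below it, separately for each $s$. In particular, the best possible constant in Eq. (3) is $\Theta=\kappa/T$.

## V. STABILITY

The spectrum in Eq. (11) does not depend on the load, so none of the performance described above is limited by a threshold of instability. One might still suspect that approaching a dream engine requires ever slower relaxation. It does not. Appendix B shows that every dream-engine matrix is a limit of Onsager matrices of engines whose slowest relaxation rates tend to infinity. The quantity that must diverge along every such sequence is $\kappa$, by Eq. (5).

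The unstable gap in Ref. [13] is therefore a property of that particular model, and we can determine it exactly. In this section we use the parameters of that work: mass $m$, friction coefficient $\gamma$, stiffness $k$, equilibrium $x$–$y$ coupling $\epsilon$, and field $(0,B_y,B_z)$. Stability requires $|\epsilon|<k$. Define the positive quantities

$$\begin{aligned}&E=m\epsilon^2,\qquad n=2k^2-\epsilon^2,\qquad C_0=B_y^2+B_z^2,\qquad C_1=kC_0+E,\\ &M=n(C_0+2\gamma^2)+2kE,\qquad R=C_1^2+2k\gamma^2C_1+\gamma^2M,\\ &S=2k^3C_0+2kn\gamma^2+(2k^2+\epsilon^2)E,\qquad l=B_z^2R+\gamma^2B_y^2M .\end{aligned}\tag{30}$$

The Onsager coefficients computed in Sec. III of Ref. [13] can be regrouped as

$$L_{11}=\frac{l}{\gamma C_1R},\quad L_{22}=\frac{\gamma B_y^2(EM+B_z^2S)}{mC_1R},\quad L_+=\frac{\epsilon\gamma B_y^2M}{C_1R},\quad L_-=-\frac{\epsilon^2B_y^2B_z}{R}.\tag{31}$$

For $L_-\neq0$, it follows that

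$$\frac{\mathcal Y}{(s-1)^2}=\frac{L_{11}L_{22}-L_+^2}{L_-^2}=\frac{EMR+Sl}{E\epsilon^2B_y^2C_1^2}>\frac{n}{\epsilon^2}>1 ,\tag{32}$$

where we used $R>C_1^2$ and $M>nB_y^2$.

The lower bound 1 is sharp at each $s\ne\pm1$. As $B_y\to\infty$,

$$\frac{\mathcal Y}{(s-1)^2}\to\frac n{\epsilon^2}+\frac{2k(k^2B_z^2+n\gamma^2)}{m\epsilon^4},\qquad \frac{s+1}{s-1}=\frac{L_+}{L_-}\to-\frac{\gamma n}{\epsilon kB_z}.$$

The convergence is locally uniform in $B_z\neq0$, and the second limit is strictly monotonic on each half-line. By the intermediate value theorem, we can adjust $B_z$ to hold $s$ exactly fixed while $B_y\to\infty$. The limiting $B_z$ is independent of $m$. Taking $m\to\infty$ and then $|\epsilon|\to k$ brings the first ratio down to 1.

Inserting $\mathcal Y=(s-1)^2$ into Eq. (25), we obtain the supremum of the efficiency over the stable parameters of that model:

$$\eta_{\rm sup}(s)=\frac{\eta_{\rm C}}2\left[\sqrt{s^2+1}-|s-1|\right]^2 .\tag{33}$$

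This is the boundary explored numerically in Fig. 1 of Ref. [13]. It reaches $\eta_{\rm C}$ only at $s=1$. It tends to $\eta_{\rm C}/2$ as $|s|\to\infty$, and to $(3-2\sqrt2)\eta_{\rm C}$ as $s\to-1$, a value of $s$ that the model does not attain. It coincides with the bound of Brandner and Seifert [9] for a conductor with four terminals. The engine of Eq. (10) has the same number of coordinates and the same reservoir contacts, yet it fills the entire gap between Eq. (33) and the BSC curve.

## VI. SUMMARY AND DISCUSSION

We have determined all Onsager matrices with positive diagonal entries that two-terminal Langevin engines can have at given reservoir couplings. If the couplings are unrestricted, the only matrices allowed by the second law that fail to occur are the asymmetric ones with $\mathcal L=0$. Every matrix with $\mathcal L>0$ is realized by one charged particle in a harmonic trap. Nonlinear forces, inhomogeneous fields, and additional particles do not enlarge the set.

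Stationarity enters our proof of necessity, as it enters the trade-off relations discussed in Ref. [13]. Loss of stability, however, is not what limits the performance. The limit is set by the conductance of the contacts, and Eq. (5) gives the exact conductance needed for a prescribed matrix. This agrees with the strong-coupling route to the Carnot efficiency found for cyclic engines [20].

The classification concerns linear response with memoryless Langevin reservoirs. Equations (21) and (26) hold at arbitrary forces, but only for the solvable engine. The corresponding classification for reservoirs with memory, for quantum dynamics, or for more than two terminals is not addressed here.

## APPENDIX A: TWO-DIMENSIONAL CASE

Remove $x$ from Eq. (10), and allow arbitrary damping rates $\gamma_y,\gamma_z>0$. This gives the planar gyrator engine [15,16], with load $X_1\beta u\,\hat{\mathbf w}$ and

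$$U=\tfrac12k(y^2+z^2)+k'yz,\qquad 0<k'<k .$$

Here $k_u=k+k'$ and $k_w=k-k'$, and the series conductance is $\kappa_0=\gamma_y\gamma_z/(\gamma_y+\gamma_z)$.

Let $j=\langle y\dot z\rangle=-\langle z\dot y\rangle$. To first order, $J_1=\beta j$, and the energy balance of $z$ gives $J_2=k'j$. The rows of $\mathsf L$ are therefore proportional, and $\mathsf L$ is symmetric because there is no magnetic field.

At $X_1=0$, stationarity of $\langle y\dot z\rangle$, $\langle z\dot y\rangle$, $\langle y\dot y\rangle$, and $\langle z\dot z\rangle$ gives

$$k'\langle z^2-y^2\rangle=(\gamma_y+\gamma_z)j,\qquad \langle\dot z^2-\dot y^2\rangle=k\langle z^2-y^2\rangle .$$

Equation (7) also gives, to first order,

$$\langle\dot z^2-\dot y^2\rangle=X_2-J_2/\kappa_0 .\tag{A1}$$

Combining these relations, we find

$$L_{22}=\frac{\kappa_0k'^2}{k'^2+k\gamma_y\gamma_z},\qquad L_+=\frac{\beta}{k'}L_{22},\qquad L_-=0,\qquad L_{11}=\frac{L_+^2}{L_{22}}.\tag{A2}$$

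Any $L_{22}\in(0,\kappa_0)$ is obtained with $k'^2=k\gamma_y\gamma_zL_{22}/(\kappa_0-L_{22})$, which satisfies $k'<k$ for all large $k$. The parameter $\beta$ then fixes $L_+$. With $\gamma_z=\kappa_h$ and $\gamma_y=\kappa_c$, this realizes all the tightly coupled matrices in the main result.

## APPENDIX B: UNEQUAL CONTACTS AND RELAXATION RATES

We now couple the planar engine to $x$ as in Eq. (10), and attach $x$ to the cold reservoir with damping rate $\gamma_x>0$. Write $\boldsymbol\rho=(y,z)$, $\Gamma=\mathrm{diag}(\gamma_y,\gamma_z)$, and $\mathsf K$ for the planar stiffness matrix. We set $\alpha=\mu_0k_x/B$ and let $k_x\to\infty$ with all other parameters fixed.

Define the first-order quantities

$$\mathbf a=\langle x\boldsymbol\rho\rangle,\quad \mathbf j=\langle x\dot{\boldsymbol\rho}\rangle,\quad \mathbf c=\langle\dot x\dot{\boldsymbol\rho}\rangle,\quad \vartheta=\langle\dot x^2\rangle-1,\quad \mathsf V=\langle\dot{\boldsymbol\rho}\dot{\boldsymbol\rho}^{\mathsf T}\rangle-\mathsf 1 .$$

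Stationarity gives

$$\begin{aligned}&\mathbf c-\mathsf K\mathbf a-\Gamma\mathbf j=-(\mu_0/B)X_1\hat{\mathbf w}, &&\gamma_x\vartheta=B\,\hat{\mathbf u}\cdot\mathbf c,\\ &k_x\mathbf a=\mathbf c+B\langle\dot u\boldsymbol\rho\rangle+\gamma_x\mathbf j, &&(k_x-\mathsf K)\mathbf j=B(\mathsf V-\vartheta)\hat{\mathbf u}-(\gamma_x+\Gamma)\mathbf c .\end{aligned}\tag{B1}$$

The planar moments obey the equations of the planar engine with two added terms. These are $B\hat{\mathbf u}\mathbf j^{\mathsf T}$ in $d\langle\dot{\boldsymbol\rho}\boldsymbol\rho^{\mathsf T}\rangle/dt$ and $-B(\hat{\mathbf u}\mathbf c^{\mathsf T}+\mathbf c\hat{\mathbf u}^{\mathsf T})$ in $d\mathsf V/dt$.

Take $k_x\mathbf a$, $k_x\mathbf j$, $\mathbf c$, $\vartheta$, and the planar moments as the unknowns. The coefficients of this finite linear system are continuous at $1/k_x=0$. There the system is uniquely solvable: it determines first $\mathbf c$ and $\vartheta$, then the planar moments, and finally $k_x\mathbf a$ and $k_x\mathbf j$. Its solution therefore converges as $k_x\to\infty$.

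In the limit, $\mathbf c=-\mu_0X_1\hat{\mathbf w}/B$ and $\vartheta=0$. The only added term that survives in the planar equations is

$$\mu_0X_1(\hat{\mathbf u}\hat{\mathbf w}^{\mathsf T}+\hat{\mathbf w}\hat{\mathbf u}^{\mathsf T})=\mu_0X_1(\hat{\mathbf z}\hat{\mathbf z}^{\mathsf T}-\hat{\mathbf y}\hat{\mathbf y}^{\mathsf T}).$$

This term is equivalent to raising the temperature of $z$ by $\mu_0X_1/(2\gamma_z)$ and lowering that of $y$ by $\mu_0X_1/(2\gamma_y)$. The planar engine thus feels the thermal force $X_2'=X_2+\mu_0X_1/(2\kappa_0)$.

Let $J_1^0$ and $J_2^0$ be the planar currents at the forces $(X_1,X_2')$. The full currents are $J_2=J_2^0-\mu_0X_1/2$ and $J_1=J_1^0+\alpha\,\hat{\mathbf w}\cdot\mathbf j$. By Eq. (A1), $\hat{\mathbf w}^{\mathsf T}\mathsf V\hat{\mathbf u}=(X_2'-J_2^0/\kappa_0)/2$, so Eq. (B1) gives

$$J_1=J_1^0+\frac{\mu_0}{2}\left(X_2'-\frac{J_2^0}{\kappa_0}\right)+\frac{\mu_0^2}{B^2}\left(\gamma_x+\frac{\gamma_y+\gamma_z}{2}\right)X_1 .$$

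Consequently $L_{22}$ and $L_+$ tend to their values in Eq. (A2), while

$$L_-\to\frac{\mu_0}{2\kappa_0}(\kappa_0-L_{22}),\qquad L_{11}\to\frac{L_+^2}{L_{22}}+\frac{L_-^2}{\kappa_0-L_{22}}+\frac{\mu_0^2}{B^2}\left(\gamma_x+\frac{\gamma_y+\gamma_z}{2}\right).\tag{B2}$$

By adjusting $\mu_0$ and $B$, we obtain as a limit any matrix with $L_-\neq0$ that satisfies $L_{22}<\kappa_0$ and Eq. (4) with $\kappa_0$ in place of $\kappa$.

For prescribed contacts, take $\gamma_z=\kappa_h$ and $\gamma_x+\gamma_y=\kappa_c$ with $\gamma_x$ small, so that $\kappa_0$ is arbitrarily close to $\kappa$. Let $\mathcal K$ be the set of Onsager matrices of stable harmonic engines with these contacts. We have shown that the closure of $\mathcal K$ contains the open region defined by $0<L_{22}<\kappa$ and Eq. (4).

The set $\mathcal K$ is also convex. The rescaling $\mathbf r(t)\to\mathbf r(pt)/p$ slows an engine down, and it multiplies $\mathsf L$, $\kappa_h$, and $\kappa_c$ by $p$. Two independent engines, slowed by factors $p$ and $1-p$ and run side by side, therefore have the original total contacts and the matrix $p\mathsf L+(1-p)\mathsf L'$. A convex subset of $\mathbb R^4$ has the same interior as its closure. Hence $\mathcal K$ contains the whole open region, which proves sufficiency for unequal contacts.

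Finally, take $\gamma_x=\gamma_y=\gamma_z=\gamma$, so that $\kappa_0=\gamma/2$. The characteristic polynomial is

$$(\omega^2+\gamma\omega+k_w)\left[(\omega^2+\gamma\omega+k_x)(\omega^2+\gamma\omega+k_u)+B^2\omega^2\right].\tag{B3}$$

Choose $k$ in Appendix A so large that $k_u,k_w>\gamma^2/4$. The roots of the first factor then have real part $-\gamma/2$. As $k_x\to\infty$, two roots of the quartic converge to those of $\omega^2+\gamma\omega+k_u$, which also have real part $-\gamma/2$. The remaining two have a diverging product and a sum tending to $-\gamma$. They therefore form a conjugate pair whose real part tends to $-\gamma/2$.

It follows that any matrix with $\mathcal L>0$ and $L_-\ne0$ is a limit of Onsager matrices of engines whose slowest relaxation rate tends to $\gamma/2$, for any chosen $\gamma>2\kappa_*$. A dream-engine matrix is itself a limit of such matrices. A diagonal sequence with $\gamma\to\infty$ proves the statement made in Sec. V.
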